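\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Env}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Concentration inequalities for suprema of empirical processes from convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lederer and van de Geer showed that the supremum of an empirical process
concentrates as soon as its envelope has a few moments. Their proof rests on
Massart's form of Talagrand's inequality. We give a short proof, with smaller
constants, that quotes no concentration inequality and uses no entropy,
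symmetrization or contraction. A variance bound for a single random vector and
an induction over the summands handle the upper and the lower deviations
together.
\end{abstract}

\section{Introduction}

Concentration inequalities for unbounded empirical processes are commonly
obtained by truncation. Truncating is easy, and nearly all of the work lies in
the inequality that is then quoted for the bounded part. This paper gives a
proof of the main theorem of Lederer and van de Geer \cite{LvdG} in which the
bounded part is easy as well.

We first recall how bounded processes have been treated. The basic inequality
is due to Talagrand \cite{Talagrand}. Ledoux \cite{Ledoux} reproved it by the
entropy method; see \cite{Umbrella} for a streamlined account. Massart
\cite{Massart} obtained the version with explicit constants that is used in
\cite{LvdG}. This route requires the tensorization of entropy, a differential
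inequality for the Laplace transform, a separate bound for a random variance
term, and symmetrization and contraction for the mean of that term. Rio
\cite{Rio} and Bousquet \cite{Bousquet} sharpened the method for the upper
deviations of identically distributed variables. Klein and Rio \cite{KleinRio}
cover both directions for nonidentical distributions, with a second and more
involved entropy argument for the lower deviations. Other approaches are those
of Panchenko \cite{Panchenko}, who symmetrizes and applies Talagrand's
inequality on the discrete cube, and of Samson \cite{Samson}, who extends the
infimum-convolution inequalities of Maurey \cite{Maurey}.

For unbounded processes, Boucheron, Bousquet, Lugosi and Massart \cite{BBLM}
derive moment bounds from a generalized entropy method, and Adamczak
\cite{Adamczak} combines truncation with the inequality of Klein and Rio.
Marchina \cite{Marchina} uses martingales and comparison inequalities in the
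identically distributed case. The theorem of Lederer and van de Geer bounds the
deviations in both directions, for variables that need be neither centered nor
identically distributed. For a bounded envelope and all moment orders it gives
back a Bernstein form of Talagrand's inequality, so every complete proof has to
establish an inequality of that strength.

How much machinery does this take? We show that elementary convexity is enough.
Let $X$ be a random vector in $[-K,K]^d$, let $v$ be the vector of the variances
of its coordinates, and let $f$ be the largest coordinate or an average of
translates of this function. We prove that
\begin{equation}\label{eq:idea}
\log\E e^{tf(X)}\le t\,\E f\bigl(X+t\,[4K(X-\E X)+v]\bigr)
\qquad\text{for }|t|\le\frac1{4K}.
\end{equation}
The reason is that the argument of $f$ on the right-hand side is affine in $t$
and is nonrandom at $t=-1/(4K)$. Inequality \eqref{eq:idea} passes to sums of
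independent vectors, one summand at a time and with the same $K$. The theorem
then follows by truncation.

Several ingredients are borrowed. The truncation and its level are those of
\cite{LvdG}. The passage from Laplace transforms to moments is standard and is
also suggested in Remark~5.1 there. Our variance bound is a relative, for one
summand, of the variance bound in \cite{KleinRio}, Corollary~1.1, and Section~4
of that paper also shifts the coordinates by deterministic compensators.
Induction on an exponential inequality that holds for a whole class of
functions is in the spirit of \cite{Maurey,Samson}. What we believe to be new is
the comparison \eqref{eq:idea} and its proof.

Section~\ref{sec:setting} fixes the notation, and Section~\ref{sec:main} states
the theorem. Section~\ref{sec:compl} records two by-products of the argument.
All proofs are in Section~\ref{sec:proofs}; the whole proof of the main theorem
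is Section~\ref{sec:mainproof}.

\section{Random vectors and envelopes}\label{sec:setting}

For $x\in\R^d$, we write $\max x:=\max_jx(j)$ and $|x|_\infty:=\max_j|x(j)|$.
For a real random variable $W$, we write $W_+:=\max\{W,0\}$ and
$\|W\|_l:=(\E|W|^l)^{1/l}$.

The setting is that of \cite{LvdG}. Let $(Z_1,\Env_1),\dots,(Z_n,\Env_n)$ be
independent pairs, where $Z_i=(Z_i(1),\dots,Z_i(N))$ is a \emph{random vector}
and $\Env_i$ is an \emph{envelope} for it, that is, $|Z_i|_\infty\le\Env_i$. We
assume that, for some $p\in[1,\infty)$ and $M>0$,
\[
\E\Env_i^p\le M^p\qquad\text{for all }1\le i\le n.
\]
We set
\[
Z:=\Bigl|\frac1n\sum_{i=1}^nZ_i\Bigr|_\infty
\qquad\text{and}\qquad
\sigma:=\max_{1\le j\le N}\Bigl(\frac1n\sum_{i=1}^n\E Z_i(j)^2\Bigr)^{1/2},
\]
and take $\sigma$ to be finite. The vectors may have different distributions and
nonzero means.

An \emph{empirical process} indexed by functions $f_1,\dots,f_N$ of independent
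observations $\xi_i$ corresponds to $Z_i(j)=f_j(\xi_i)$, or to the centered
version of these variables. The moment bounds below do not involve $N$. Since
$Z\le\frac1n\sum_i\Env_i$, they extend to countable classes by dominated
convergence.

\section{Main result}\label{sec:main}

We prove the theorem of Lederer and van de Geer in the following form.

\begin{theorem}\label{thm:main}
Let $1\le l\le p$. For all $\eps>0$,
\[
\bigl\|(Z-(1+\eps)\E Z)_+\bigr\|_l\le
\Bigl(\frac8\eps+6+\eps\Bigr)\Bigl(\frac ln\Bigr)^{1-l/p}M+\sqrt{\frac ln}\,\sigma,
\]
and for all $0<\eps\le1$,
\[
\bigl\|((1-\eps)\E Z-Z)_+\bigr\|_l\le
\Bigl(\frac8\eps+6-\eps\Bigr)\Bigl(\frac ln\Bigr)^{1-l/p}M+\sqrt{\frac ln}\,\sigma.
\]
For $\eps\ge1$, the last left-hand side is zero.
\end{theorem}

Theorem~3.1 of \cite{LvdG} has the same assumptions and larger constants. They
are $64/\eps+7+\eps$ and $4$ in the first inequality, and $86.4/\eps+7-\eps$ and
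$4.7$ in the second.

\begin{remark}
In \cite{LvdG}, the second inequality is stated for all $\eps>0$, although its
right-hand side becomes negative for large $\eps$. For $\eps\ge1$, it holds
exactly when that right-hand side is nonnegative, because the left-hand side
vanishes. Theorem~\ref{thm:main} thus contains the original statement in every
case in which it is true.
\end{remark}

\section{Complementary bounds}\label{sec:compl}

Small changes in the proof give two more results. Neither is needed for
Theorem~\ref{thm:main}. The first shows that the method also yields Bennett's
form of the bound for the Laplace transform.

\begin{theorem}\label{thm:bennett}
Let $X_1,\dots,X_n$ be independent, centered, square integrable random vectors
in $\R^d$ with $\max X_i\le1$. Set $S:=\sum_iX_i$, $T:=\max S$ and
$s^2:=\max_j\Var S(j)$. Then, for all $t>0$,
\[
\log\E e^{t(T-\E T)}\le(s^2+2\E T)(e^t-1-t).
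\]
\end{theorem}

For identically distributed vectors, this is Bousquet's inequality
\cite{Bousquet}. For nonidentically distributed vectors in $[-1,1]^d$, Klein and
Rio (\cite{KleinRio}, Theorem~1.1) have the larger function
$\frac t2(\exp((e^{2t}-1)/2)-1)$ in place of $e^t-1-t$. We do not know of an
earlier proof in the generality above.

The second result improves the envelope term when $l>1$ and $n$ is large.

\begin{theorem}\label{thm:power}
Theorem~\ref{thm:main} remains true if, in both inequalities, the exponent
$1-l/p$ is replaced by $1-1/p$ and the constant $6$ by $7$.
\end{theorem}

For centered variables, this power of $n$ is familiar from moment inequalities
that involve $\max_i\Env_i$; see \cite{BBLM}, Section~7.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

We treat one random vector in Lemma~\ref{lem:one}, sums of bounded vectors in
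Lemma~\ref{lem:sum}, and then truncate.

Let $\C$ be the class of convex functions $f:\R^d\to\R$ such that
\begin{equation}\label{eq:class}
f(x)-f(y)\le\max(x-y)\qquad\text{for all }x,y\in\R^d.
\end{equation}
The function $\max$ belongs to $\C$, and every $f\in\C$ is $1$-Lipschitz for
$|\cdot|_\infty$. If $f\in\C$ and $Y$ is an integrable random vector, possibly
constant, then $x\mapsto\E f(x+Y)$ belongs to $\C$.

\begin{lemma}\label{lem:one}
Let $X$ be a square integrable random vector with $\max(X-\E X)\le b$, where
$b>0$. Let $v(j):=\Var X(j)$ and
\[
X^\theta:=X+\theta\,[2b(X-\E X)+v].
\]
Then, for all $f\in\C$ and $\theta\ge-1/(2b)$,
\[
\theta\,\E f(X)+\theta^2\Var f(X)\le\theta\,\E f(X^\theta).
\]
\end{lemma}

\begin{proof}
At $\theta_0:=-1/(2b)$, the vector $X^{\theta_0}$ equals the constant
$y:=\E X-v/(2b)$. Let $w$ be a subgradient of $f$ at $y$. By \eqref{eq:class},
$\langle w,u\rangle\le\max u$ for all $u$. The choices $u=-e_j$ and
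$u=\pm(1,\dots,1)$ show that $w$ is a probability vector. Set
\[
G:=f(X)\qquad\text{and}\qquad L:=f(y)+\langle w,X-y\rangle.
\]
Then $G\ge L$ and $L-\E L\le b$. By Jensen's inequality and \eqref{eq:class},
also $G-\E G\le f(X)-f(\E X)\le b$. Therefore,
\begin{align*}
\Var G-\Var L&=\E\bigl[(G-L)(G-\E G+L-\E L)\bigr]\\
&\le2b\,\E[G-L]=2b\,(\E G-f(y))-\langle w,v\rangle.
\end{align*}
Jensen's inequality for the weights $w$ gives
$\Var L=\E\langle w,X-\E X\rangle^2\le\langle w,v\rangle$, and so
$\Var G\le2b\,(\E G-f(y))$.

The function $\varphi(\theta):=\E f(X^\theta)$ is convex, so its difference
quotients at $0$ are nondecreasing. As $\varphi(0)=\E G$ and
$\varphi(\theta_0)=f(y)$, we obtain
\[
\Var G\le\frac{\varphi(\theta_0)-\varphi(0)}{\theta_0}
\le\frac{\varphi(\theta)-\varphi(0)}{\theta}
\qquad\text{for }\theta\ge\theta_0,\ \theta\ne0.
\]
Multiplying by $\theta^2$ gives the claim, which is trivial for $\theta=0$.
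\end{proof}

\begin{lemma}\label{lem:sum}
Let $X_1,\dots,X_n$ be independent random vectors in $[-K,K]^d$, where $K>0$.
Set $S:=\sum_iX_i$, $T:=|S|_\infty$ and $s^2:=\max_j\Var S(j)$. Then
\[
\log\E e^{t(T-\E T)}\le t^2(s^2+8K\,\E T)\qquad\text{for }|t|\le\frac1{4K}.
\]
\end{lemma}

\begin{proof}
Replacing $X_i$ by $(X_i,-X_i)$, we may assume that $T=\max S$. Define $X_i^t$
as in Lemma~\ref{lem:one}, with $b=2K$. For $f\in\C$, we have
$|f(X_i)-\E f(X_i)|\le2K$. The inequality $e^u\le1+u+u^2$ for $|u|\le1$ and
Lemma~\ref{lem:one} thus give
\begin{equation}\label{eq:step}
\E e^{tf(X_i)}\le\exp\bigl(t\,\E f(X_i)+t^2\Var f(X_i)\bigr)
\le\exp\bigl(t\,\E f(X_i^t)\bigr).
\end{equation}
By induction on $k$, it follows that
\begin{equation}\label{eq:induction}
\E e^{tf(X_1+\dots+X_k)}\le\exp\bigl(t\,\E f(X_1^t+\dots+X_k^t)\bigr)
\qquad\text{for all }f\in\C.
\end{equation}
Indeed, let $g(x):=\E f(x+X_k^t)$, so that $g\in\C$. We condition on
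$X_1,\dots,X_{k-1}$ and apply \eqref{eq:step} to a translate of $f$, and then
apply the induction hypothesis to $g$:
\[
\E e^{tf(X_1+\dots+X_k)}\le\E e^{tg(X_1+\dots+X_{k-1})}
\le\exp\bigl(t\,\E g(X_1^t+\dots+X_{k-1}^t)\bigr).
\]
By independence, this is \eqref{eq:induction}.

Now take $k=n$ and $f=\max$. Since $|\E S|_\infty\le\E T$,
\[
\E\Bigl|\sum_iX_i^t-S\Bigr|_\infty
\le|t|\bigl(4K\,\E|S-\E S|_\infty+s^2\bigr)\le|t|\,(8K\,\E T+s^2).
\]
The exponent on the right-hand side of \eqref{eq:induction} is therefore at
most $t\,\E T+t^2(s^2+8K\,\E T)$, for either sign of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assertion holds because $Z\ge0$. In what follows, upper signs refer to
the first inequality, and lower signs to the second, for which $\eps\le1$.

For $K>0$, we apply Lemma~\ref{lem:sum} to $X_i:=Z_i1_{\{\Env_i\le K\}}$, for
which $s^2\le n\sigma^2$. Define $W$ and $t>0$ by
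\[
W:=\pm(T-\E T)-\eps\,\E T\qquad\text{and}\qquad
\frac1t:=\Bigl(\frac8\eps+4\Bigr)K+\sqrt{\frac nl}\,\sigma.
\]
Then $t\le1/(4K)$, $8Kt\le\eps$ and $t^2s^2\le l$, so the lemma at $\pm t$ gives
$\E e^{tW}\le e^l$. Since $u_+\le e^{u-1}$ for all real $u$, we get
$\E(tW_+/l)^l\le\E e^{tW-l}\le1$, that is, $\|W_+\|_l\le l/t$.

The truncation error satisfies
$|Z-T/n|\le R:=\frac1n\sum_i\Env_i1_{\{\Env_i>K\}}$. Hence
$\pm(Z-\E Z)-\eps\,\E Z\le W/n+R+(1\pm\eps)\E R$, and so
\begin{equation}\label{eq:anyK}
\bigl\|(\pm(Z-\E Z)-\eps\,\E Z)_+\bigr\|_l
\le\Bigl(\frac8\eps+4\Bigr)\frac{lK}n+\sqrt{\frac ln}\,\sigma
+\|R\|_l+(1\pm\eps)\E R.
\end{equation}
Finally, choose $K:=(n/l)^{l/p}M$. Then
$\E\Env_i^l1_{\{\Env_i>K\}}\le M^pK^{l-p}=(lK/n)^l$, and the triangle
inequality gives
\[
\E R\le\|R\|_l\le\frac{lK}n=\Bigl(\frac ln\Bigr)^{1-l/p}M.
\]
Inserting this in \eqref{eq:anyK} proves both inequalities.
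\end{proof}

\subsection{Proof of Theorem~\ref{thm:bennett}}

We replace $e^u\le1+u+u^2$ by the estimate behind Bennett's inequality
\cite{Bennett}.

\begin{proof}[Proof of Theorem~\ref{thm:bennett}]
Set $\theta:=(e^t-1-t)/t>0$. Since $(e^u-1-u)/u^2$ is increasing in $u$, we have
$e^{tu}\le1+tu+t\theta u^2$ for $u\le1$. For $f\in\C$, we have
$f(X_i)-\E f(X_i)\le f(X_i)-f(0)\le1$. Lemma~\ref{lem:one} with $b=1$ then gives
\[
\E e^{tf(X_i)}\le\exp\bigl(t\,\E f(X_i)+t\theta\Var f(X_i)\bigr)
\le\exp\bigl(t\,\E f(X_i^\theta)\bigr).
\]
This is \eqref{eq:step} with $X_i^\theta$ in place of $X_i^t$, and the induction
that led to \eqref{eq:induction} applies unchanged. With $f=\max$ and
$V(j):=\Var S(j)$, it yields
\[
\log\E e^{tT}\le t\,\E\max\bigl((1+2\theta)S+\theta V\bigr)
\le t\,\E T+t\theta\,(2\E T+s^2).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:power}}

We change the truncation level and use independence to bound the truncation
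error.

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Take $K:=(n/l)^{1/p}M$ in \eqref{eq:anyK}, so that $lK/n=(l/n)^{1-1/p}M$. Let
$U_i:=\Env_i1_{\{\Env_i>K\}}/K$, $U:=\sum_iU_i=nR/K$ and $r:=\|U\|_l<\infty$. It
suffices to show that $\E U\le l$ and $r\le2l$.

Each $U_i$ is either zero or larger than one. Hence,
\[
\E U\le\sum_i\E U_i^l\le\sum_i\E U_i^p\le nM^p/K^p=l.
\]
For fixed $u\ge0$, we have
$\E(u+U-U_i)^{l-1}\le\|u+U-U_i\|_l^{l-1}\le(u+r)^{l-1}$. Since $U-U_i$ is
independent of $U_i$,
\[
r^l=\sum_i\E[U_iU^{l-1}]\le\sum_i\E[U_i(U_i+r)^{l-1}]
\le(1+r)^{l-1}\sum_i\E U_i^l\le l(1+r)^{l-1}.
\]
On the other hand, $r^l\ge(1+r)^l-l(1+r)^{l-1}$ by convexity. Together, these
two bounds give $1+r\le2l$.
\end{proof}

\end{document}
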